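# Five generators for maximal subgroups of almost simple groups: a short proof, with the extremal cases

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a finite group X, let d(X) be its least number of generators. A *character* means a homomorphism to F₂, and r(X) = dim Hom(X, F₂). Thus d(X) ≥ r(X). Throughout, G is almost simple with socle G₀, H is a maximal subgroup, H₀ = H ∩ G₀ and Γ = G/G₀.

**Previous results.** Dalla Volta and Lucchini [DL1] proved d(G) ≤ 3. Burness, Liebeck and Shalev [BLS] proved d(H) ≤ 6, and d(H) ≤ 4 for simple G. Lucchini, Marion and Tracey [LMT] obtained the sharp bound 5 by determining chief factors family by family. Their theorem (I quote the 2018 preprint) also lists the pairs with d(H) ≥ 4 and asserts that d(H) = r(H) for these. Medina Capilla [MC] showed that the list is incomplete, and gave a corrected classification by a finer analysis of chief factors in wreath products.

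**What is new.** The proof below computes no chief series. Like [LMT], it starts from the crown quotient of Gaschütz and Dalla Volta–Lucchini. It then uses two principles.

- Small subnormal subgroups have abelian image in that quotient. This handles small fields and wreath products uniformly.
- Maximality makes the toral part of H a cyclic module, and a cyclic module is too small to fill that quotient.

These reduce the problem to counting characters.

The original statement cannot be proved verbatim. Its list has omissions, and also false entries, such as GL_m ⊕ GL_{n−m} with m odd. The assertion d(H) = r(H) has exactly one exception. I prove the following corrected statement. I have not compared its tables with that of [MC] row by row, and claim no priority for individual examples.

**Theorem.**

(a) d(H) ≤ 5, with equality infinitely often.

(b) If G = PΩ₈⁺(3) and H is the parabolic subgroup P₂, then d(H) = 4 and r(H) = 1. In every other case d(H) ≤ max{3, r(H)}. So in every other case d(H) ≥ 4 if and only if r(H) ≥ 4, and then d(H) = r(H).

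(c) r(H) ≥ 4 if and only if one of the following holds.

1. G is Alt_n or Sym_n, H = (Tᵗ.(Out(T) × Sym_t)) ∩ G is of diagonal type, Sym_t ≤ H, and d(H ∩ Aut(T)) = 3. Here r(H) = 4.
2. G₀ is classical over F_q with q = p^f odd and, up to conjugacy in Aut(G₀), the pair (G, H) appears below with v ≥ 4. Here r(H) = v.

### Notation for the tables

Classes and types are those of [KL]. The socle is linear (L = L⁺), unitary (L⁻), symplectic (Sp, n ≥ 4) or orthogonal (O, n ≥ 7). Its natural module V has dimension n, and U₁, U₂, … are the summands or tensor factors. The bracket [P] is 1 if P holds and 0 otherwise. Fix a generator ω of F_q^×.

In case L^±, Out(G₀) = ⟨δ⟩ ⋊ Φ. Here δ is diagonal, and Φ is generated by the Frobenius map φ and, in case L with n ≥ 3, the inverse-transpose γ. A subgroup is **even** if it lies in ⟨δ²⟩Φ. In the other cases Φ = Gal(F_q/F_p).

Let U be a quadratic space of dimension at least 2, with Gram matrix diag(1, …, 1, ω^ε), where ε = ε(U) ∈ {0, 1}. Write ε_i = ε(U_i).

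- R = O(U)/Ω(U) ≅ 2² is generated by the reflections ρ₀, ρ₁ of square and non-square norm. Put z = ρ₀ρ₁. In R, the element −1 is z^ε in even dimension and ρ_ε in odd dimension.
- φ raises coordinates to the p-th power and multiplies the last by ω^{ε(p−1)/2}. It centralises R, and φ^f = ρ₁^ε.
- Out(U) is the group of semisimilarities modulo scalars and Ω(U). Its character τ is the multiplier modulo squares.

In odd dimension Out(U) ≅ 2 × Z_f. In even dimension it is generated by R, φ and a proper similarity δ of multiplier ω. This δ interchanges ρ₀ and ρ₁, and commutes with φ, as one checks on a plane. Then Out(U) is D₈ × ⟨φ⟩ if ε = 0, and 2 × Z_{2f} if ε = 1 [KL, §§2.6–2.8].

Call Γ **split** if Γ = Γ₁ × ⟨φʲ⟩, where Γ₁ consists of linear maps and φʲ has even order. The form is scaled so that ε₁ = 0 when U₁ has odd dimension. If only one U_i has odd dimension, it is U₁.

| Row | G₀ | Type of H | Conditions | v |
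|---|---|---|---|---|
| 1 | L | P_{m,n−m} | m < n/2 | r(Γ)+1 |
| 2 | L | P_{n/2} | Γ even | r(Γ)+1 |
| 3 | O | P_m, m < n/2 | m even or τ(Γ) = 0 | r(Γ)+1 |
| 4 | L | GL_m ⊕ GL_{n−m} | m even | r(Γ)+1 |
| 5 | O | C₁: O_a ⊥ O_b | a, b ≥ 2; ε₁ = ε₂ = 0 | r(Γ)+1+[ab even, τ(Γ) = 0] |
| 6 | L, O | C₂, t ≥ 3 summands | | r(Γ)+1 |
| 7 | L^± | C₂: GL^±_m ≀ S₂ | | r(Γ)+1+[Γ even] |
| 8 | O | C₂: O_m ≀ S₂ | ε₁ = 0; τ(Γ) = 0; Γ split; ρ₀ ∈ Γ if m is odd | 4 |
| 9 | O | C₂: O_m ≀ S₂ | m even; ε₁ = 1 or τ(Γ) ≠ 0 | r(Γ)+1+[∗] |
| 10 | Sp | GL_{n/2}.2 | 4 divides n | r(Γ)+2 |
| 11 | O | GL_{n/2}.2 | 4 divides n; Γ split; δz^{n/4} ∈ Γ, where δ = diag(I, ωI) | 4 |
| 12 | O | O⁺_{n/2}(q²) | z, δ ∈ Γ | 4 |
| 13 | Sp | Sp_a ⊗ O_b | b even; ε₂ = 0 | r(Γ)+2 |
| 14 | O | O_a ⊗ O_b | a odd; b even | r(Γ)+1 |
| 15 | O | C₇: O_m ≀ S_t, t ≥ 3 | m and tε₁ even | r(Γ)+2 |

Condition (∗) is that Γ ≤ ⟨z, δ, φ⟩ and, if ε₁ = 1, that Γ has image of odd order in Φ.

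In the remaining rows, Γ̂ = π⁻¹(Γ) for the given homomorphism π: Q → Out(G₀). It sends φ to φ and γ to γ.

| Row | G₀ | Type of H | Q | π | v |
|---|---|---|---|---|---|
| 16 | L | GL_a ⊗ GL_b; a, b even | (Z_{(a,q−1)} × Z_{(b,q−1)}) ⋊ Φ | δ₁ ↦ δᵇ, δ₂ ↦ δᵃ | r(Γ̂) |
| 17 | L^± | C₇: GL^±_m ≀ S_t; m even | Out(L^±_m(q)) | δ ↦ δ^{n/m} | r(Γ̂)+1+[t = 2, Γ̂ even] |
| 18 | L | C₈: O(U); n even, ε = 0 | Out(U) × ⟨γ⟩ | ρ_i ↦ δ^{(q−1)/2}, δ ↦ δ^{n/2} | r(Γ̂) |
| 19 | O | O_a ⊗ O_b in C₄ or C₇; a, b even | see below | see below | r(Γ̂) |

In row 19, Q consists of the pairs in Out(U₁) × Out(U₂) inducing the same field automorphism, extended by the swap s in class C₇. With ρ the reflection of norm 2, the map π is

ρ_i ⊗ 1 ↦ z^{ε₂}, 1 ⊗ ρ_i ↦ z^{ε₁}, δ₁ ↦ δ, δ₂ ↦ δz^{n/4}, s ↦ ρ^{a/2}z^{ε₁}.

The proof uses the classification of finite simple groups and the standard descriptions of maximal subgroups. The finite checks for the sporadic and Tits groups are quoted from earlier work. No result of [LMT] or [MC] is used.

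## 2. One quotient

**Lemma 1** ([DL2, Theorems 1.4 and 2.7], [DeL]). *Let H have at most five non-abelian chief factors, and let d = d(H) ≥ 3. Then H maps onto Aᵏ ⋊ L, where L acts faithfully and irreducibly on an elementary abelian ℓ-group A, and diagonally on Aᵏ. If L = 1 then k = d. Otherwise k = (d−2)e + 1 − h, where e and h are the dimensions of A and H¹(L, A) over End_L(A).*

The bound in [DeL] excludes the crowns with non-abelian socle. The hypothesis on chief factors is evident for every H below.

Suppose that d(H) > max{3, r(H)}, and fix such a map θ. Then |A| > 2. Put η = [L = 1]. Since h < e by [AG],

**k ≥ e + 2 + η ≥ 3 + η.** (1)

Note that e = 1 exactly when L is cyclic. If L is soluble, then h = 0 and k ≥ 2e + 1.

For any group X, let μ(X) be the largest j such that X maps onto some A₁ʲ ⋊ L₁ with L₁ ≠ 1 faithful and irreducible on A₁. Put μ(X) = 0 if there is none.

**Lemma 2.** *If S is subnormal in Aᵏ ⋊ L and S ≰ Aᵏ, then μ(S) ≥ k. If S is moreover normal, it contains Aᵏ.*

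*Proof.* Put N = Aᵏ. By Clifford's theorem, N = [N, S] × C_N(S). By subnormality, [N, S] = [N, S, …, S] ≤ S. So S maps onto SN/C_N(S), where SN = N ⋊ (SN ∩ L). Now project each copy of A onto one non-trivial irreducible S-summand. If S is normal, then [N, S] = N. ∎

Hence if X is generated by subnormal subgroups X_i, then μ(X) ≤ max μ(X_i). Nilpotent and quasisimple groups have μ = 0. The small alternating and Lie type groups have μ ≤ 1, since none has two isomorphic non-central abelian chief factors. So **every central product of alternating groups and groups of Lie type has μ ≤ 1.**

For normal subgroups N₁ ≤ N₂ of H, write θ(N_i) ∩ Aᵏ ≅ A^{j_i}. Call c(N₂/N₁) = j₂ − j₁ the **share** of the section. The shares along a normal series add up to k. We use four rules.

- **(S1)** If c = c(N₂/N₁) > 0, then N₁ centralises A. If N₂ does too, then Aᶜ is an H-quotient of the abelianisation of N₂/N₁. If not, then c ≤ μ(N₂/N₁).
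- **(S2)** If K ⊴ H and μ(K) ≤ 2, then K centralises A and θ(K′) = 1.
- **(S3)** A cyclic H-module has share at most e. A cyclic group or 2² has share at most 1. A central section with cyclic odd part has share at most η.
- **(S4)** Let K ≤ N be normal in H, with μ(K) ≤ 2 and H/N abelian with cyclic odd part. Then A³ is an H-section of N/K′. In particular N/K′ has an elementary abelian section 2⁶, or ℓ³ with ℓ odd.

Rules (S1) and (S2) follow from Lemma 2. Rule (S3) follows from (S1), because Aᶜ is a cyclic module only if c ≤ e. Rule (S4) follows from (S2), (S3) and (1).

To bound r(H), write inv(Y) for the dimension of the space of H-invariant characters of a normal section Y. Then r(H) is at most the sum of these numbers along a normal series. Say that a group has **length** at most j if it has a subnormal series with cyclic factors, at most j of them of even order. All its subgroups then have r ≤ j.

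Sections 3–6 contradict (1), apart from the exception in (b). They also settle r(H), except for geometric subgroups of classical groups in odd characteristic. Section 7 treats those.

## 3. First reductions

Let T be simple and Y ≤ Out(T). The diagonal part of Y is cyclic or 2². The quotient by it is abelian with cyclic odd part, unless Y involves triality, in which case Y ≤ Sym₄ × Z_f. So if Y is a quotient of H, then

**c(Y) ≤ 1 + η.** (2)

Also r(Y) ≤ 3. Equality requires q odd, f even, no triality, and T = L_n(q) with n ≥ 4 even or T = PΩ_n⁺(q).

Thus almost simple groups are 3-generated. The same count with d = 3 shows that they need three generators exactly when r = 3. We may assume that H is not almost simple. Then G = HG₀ and Γ ≅ H/H₀.

**Sporadic and Tits groups.** For sporadic G₀, the bound d(H) ≤ 3 is proved in [BLS]. The maximal subgroups of ²F₄(2)′ are 2-generated [Br]. The core-free maximal subgroups of ²F₄(2) extend these by 2, or are 3^{1+2}:SD₁₆ or 13:12 [Wi]. All are 3-generated.

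**Alternating groups.** Treat Alt₆ as L₂(9), and apply the O'Nan–Scott theorem. The intransitive and wreath types are covered in Section 5.

In the affine case, the translation group and the linear group each have share at most 1, and r(H) ≤ 1.

In the diagonal case put X = H/Tᵗ. Then c(X ∩ Sym_t) ≤ 1, so (2) contradicts (1). If Sym_t ≤ H, then r(H) = r(H ∩ Aut(T)) + 1. Otherwise t = 2, since for t ≥ 3 a transposition moves |T|^{t−2}(|T|−1) ≡ 0 (mod 4) points. Then X embeds in Out(T), so r(H) ≤ 3. This gives (c)(1).

## 4. Parabolic subgroups

Let Π be the set of relative fundamental roots, with root groups X_α. Write H₀ = PKT, where P is the unipotent radical, T is a Cartan subgroup, and K = ⟨X_{±α} : α ∈ J⟩. By maximality, Π∖J is one H-orbit. The group T is generated by cyclic subgroups indexed by Π. So **H₀/PK is a cyclic H-module.**

If ℓ ≠ p, then (S2), applied to P and then to PK/P, gives θ(PK) = 1. Hence k ≤ e + 1 + η, contrary to (1).

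Suppose ℓ = p. Let S be the standard Sylow p-subgroup of G₀. The natural map

S/Frat(S) → ⊕_{α∈Π} X_α/Frat(X_α)

is bijective unless G₀ is Sp_{2m}(2), F₄(2) or G₂(3) ([Ho, Lemma 7], [Ab]). In those cases its kernel Z has order at most p. Indeed, by the commutator formula S is generated by the X_α and one further root group, that of the sum of the two ends of the multiple edge. Each summand on the right is T-irreducible.

So P/[P, S]Frat(P) has at most three T-composition factors. It maps onto (A/[A, S])^{c(P)}, and therefore c(P) ≤ 3.

Suppose K does not centralise A. Then p divides |L|, so L is non-cyclic and k ≥ 4. But the chief factors of K that are p-groups are central, so k = c(P) ≤ 3, a contradiction.

Thus PK centralises A, and its share is that of its largest elementary abelian p-quotient Y. By (1), c(Y) ≥ 3 unless G involves triality.

If J = ∅, then |Π| ≤ 2 and Y has at most two T-composition factors, except in G₂(3). There the two fundamental root groups afford different characters of T, so Y is not A³. Hence c(Y) ≤ 2, a contradiction.

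Let J ≠ ∅. If α is adjacent to a node of J, then X_α is K-conjugate to a non-fundamental positive root group. Its image in Y therefore lies in that of Z. This applies to every node except the isolated nodes of J. So Y is generated by the images of Z and of the factors SL₂(2), SL₂(3), SU₃(2) of K.

Under triality Y is therefore a cyclic module, and k ≤ e + 1 + η again. In general Y has rank at most 3. Rank 3 requires three isolated nodes in A₅ or D₄, or two in Sp₆(2) or F₄(2).

It follows that Y ≅ A³ with |A| = q = 3, and H acts on Y by scalars. This excludes graph automorphisms. So G₀ = PΩ₈⁺(3) and J consists of the three end nodes. The element of T belonging to the central node inverts Y, while outer diagonal automorphisms act as non-scalar matrices. Hence G = G₀, and k = 3 forces d(H) = 4. Conversely, this H has r(H) = 1 and maps onto 3³:2 with the inverting action, which needs four generators. This is the exception in (b).

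**Characters.** For odd p, the cyclic module H₀/PK gives

inv(H₀) ≤ 1, and so r(H) ≤ r(Γ) + 1. (3)

For p = 2 we have r(H) ≤ r(Γ) + inv(Y). If q > 2, then inv(Y) = 0. If q = 2, then r(Γ) ≤ 1; and when r(Γ) = 1 and Y has rank 3, a graph automorphism acts non-trivially on Y. So r(H) ≤ 3.

## 5. Products of classical or symmetric groups

Here G₀ is alternating or classical. We postpone groups involving triality or the graph automorphism of Sp₄(2^f). In the classical case Aschbacher's theorem [KL, Theorem 1.2.1] puts H in one of C₁–C₈.

In C₆, the linear part N of H is an irreducible module extended by a group between X′ and X, where X is symplectic over a prime field or orthogonal over F₂ [KL, §4.6]. Each of these two layers has share at most 1, so k ≤ 2 + η. Also r(N) ≤ 2 and Φ has length at most 1, so r(H) ≤ 3.

In the other non-parabolic cases, H = M ∩ G, where M is the full stabiliser of a structure with constituents U₁, …, U_t. These are the orbits, blocks, coordinate sets, summands or tensor factors. We take t = 1 for C₃, C₅, C₈ and the types GL_{n/2}.2 and Sp_{n−2}.

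Let E_i be Sym(U_i), the isometry group of U_i (in C₁–C₃), or its projective similarity group (otherwise). Let K_i ≤ E_i be Alt(U_i) or the image of O^{p′}(Ω(U_i)). Put K = K₁⋯K_t ≤ H₀. The following facts are clear when K_i is perfect. Otherwise they are read off from the small groups in [KL, §2.9] and from Sym₃ and Sym₄.

- **(E1)** The Sylow 2-subgroups of E_i/K_i′ are metacyclic, and its odd Sylow subgroups are cyclic. The one exception is O₄⁺(3), where K_i/K_i′ = 3² and a reflection has eigenvalues 1, −1 on it.
- **(E2)** E_i/E_i′ is cyclic, or is 2² with U_i orthogonal. Either E_i′ is cyclic, or the non-central abelian chief factors of E_i are pairwise non-isomorphic.

### At most two constituents

Let N consist of the elements of H that fix each U_i and, in the classical case, act linearly on it. Then H/N is abelian with cyclic odd part. Up to index 2, N is a central quotient of a subgroup of ∏E_i.

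By (E1) and (S4), the only possibility is that ℓ = q = 3, one constituent is O₄⁺(3), and the other is O₃(3), Sp₂(3) or O₄⁺(3). But then N contains an element whose eigenspaces on K/K′ have dimension at most 2. Take a reflection in each orthogonal constituent, or 1 ⊗ z in O₄⁺ ⊗ O₃. So A³ is not a section of K/K′, a contradiction.

### At least three constituents

Write E = E_i. Let W = W₀.Alt_t be the image in M of (E ≀ Sym_t)′, where W₀ comes from {(x_i) : ∏x_i ∈ E′}. Then W ≤ H₀, and W is generated by elements of order 3.

The group W₀ is generated by its normal subgroups supported on two coordinates. Each is an extension of E′ by E, and has μ ≤ 2 by (E2). So W₀ centralises A. Since

[(x, x⁻¹, 1), (y, 1, y⁻¹)] = ([x, y], 1, 1),

θ(W₀) is a quotient of I ⊗ E/E′, where I is the sum-zero sublattice of Zᵗ.

*Suppose W does not centralise A.* Then k = c(W₀) + c(Alt_t). The non-trivial Alt_t-composition factors of I/ℓI are distinct. So c(W₀) ≤ 2, with equality only if E/E′ = 2². Also c(Alt_t) ≤ [t = 4]. Hence k = 3, t = 4, and A is the four-group of Alt₄. In this orthogonal case H₀ induces Sym₄ (for C₇ see §7.6). Thus e = 2, contrary to (1).

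*Suppose W centralises A.* Then c(W) is the share of W/W′. This group has order at most 3, except that it has order 9 when t = 3 and 3 divides |E/E′|. The layers of H/W lie in E/E′, in groups of order 2, and in Φ. So c(H/W) ≤ 1 + η.

By (1), t = 3, and A occurs both as Alt₃ and as a section of this top copy of E/E′. Here E is linear, unitary or Sp₂(3), so H₀ contains an element of E ≀ Sym₃ inducing a transposition. That element inverts the first occurrence of A and centralises the second, a contradiction.

### Characters, for alternating groups and for p = 2

Work modulo K′ if t ≤ 2, and modulo W otherwise. For alternating G₀ the quotient has length at most 2.

Let p = 2. Apart from U₃(2) and O₄⁺(2), each E_i/K_i′ has Sylow 2-subgroups of order at most 2. So the F_q-linear part of M has length at most 2. If Φ has length 2, then we are in case L with q > 2, the groups E_i/K_i′ have odd order, and the linear part has length at most 1. Thus r(H) ≤ 3.

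For a direct summand U₃(2), H₀ induces GU₃(2) on it, so K_i ≤ H′ and the same count applies. In C₄, C₅ and C₈ there is at most one constituent U₃(2). The Sylow 2-subgroups of M/K′ then embed in D₈ × 2, or are 2²-by-cyclic.

For O₄⁺(2) we have Φ = 1. The Sylow 2-subgroup of M/K′ is D₈ × 2, or D₈ ≀ 2 when n = 8. In the latter case H is M or M ∩ G₀, and both have r = 3. So r(H) ≤ 3 in every case.

## 6. Exceptional groups and exceptional graph automorphisms

Let G₀ be exceptional, or let G be one of the postponed groups. We use the lists in [LS, Theorem 2], [CLSS], [LSS, Tables 5.1 and 5.2] and [BHR, Tables 8.14 and 8.50]. Here r(Γ) ≤ 2, so Section 4 settles the parabolic subgroups. Put N = H ∩ Inndiag(G₀). Apart from subgroups of maximal rank, the lists leave three cases.

**(i)** H₀ is 2³.L₃(2), 2^{3+6}.L₃(2), 3³.L₃(3), 3^{3+3}.L₃(3), 5³.L₃(5) or 2^{5+10}.L₅(2). This is perfect, with at most three abelian chief factors. A positive share would make L non-cyclic and give 4 ≤ k ≤ 3. So (2) contradicts (1), and r(H) = r(Γ).

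**(ii)** G involves triality, and H₀ has a simple normal subgroup of index at most 4. When the quotient is 2², triality acts non-trivially on it. So c(H₀) ≤ 1 and inv(H₀) ≤ 1, which suffices.

**(iii)** There is no triality, and N contains a product K ⊴ H of at most three alternating or Lie type groups, with |N/K′| dividing 96. This covers centralisers of outer automorphisms, [LS, Table III], the subgroups Alt₅ × Alt₆ and Alt₅ × L₂(q) of E₈(q), and the remaining local subgroups. Rule (S4) gives a contradiction.

In these groups r(N) ≤ 2 and r(H/N) ≤ 1, or else G₀ = E₆(q) and r(N) ≤ 1. The one exception is U₃(2) × G₂(2) < ²E₆(2), where the Sylow 2-subgroups of H/K′ embed in D₈ × 2. So r(H) ≤ 3.

### Subgroups of maximal rank

Here H = N_G(D), where D is a connected reductive subgroup of maximal rank in the simply connected algebraic group. Choose D as large as possible. Let Ψ ⊂ Σ be the two root systems. Let B be the image in G₀ of the rational points of D, and put K = O^{p′}(B) and C = H₀/B.

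The tables show that C is cyclic or one of the following, where W( ) denotes a Weyl group:

2², Sym₃, D₈, D₁₂, 4∘D₈, SL₂(3), GL₂(3), 3 × SL₂(3), 4.Sym₄, 12.Sym₄, 3^{1+2}.SL₂(3), L₃(2), AGL₃(2), 5 × SL₂(5), 3 × Sp₄(3), (4∘2^{1+4}).Sym₆, W(D₄), W(F₄), W(E₆), W(E₇), W(E₈).

**Step 1: c(B) ≤ e.** By (S2), c(B) is the share of K/K′ if ℓ = p, and of B/K otherwise.

The non-perfect factors of K, if any, form one H-orbit, and B induces PGU₃(2) on each factor SU₃(2). So K/K′ is a cyclic module. The only exceptions are A₁Ã₁ < G₂(3) and A₂Ã₂ < F₄(2). There ℓ = p would give k = c(K) ≤ 2.

Suppose Σ is simply laced, and identify roots with coroots. Using a maximally split torus of D, we see that B/K is an equivariant quotient of ZΣ/ZΨ. Here lifts of elements of H act by p-power multiples of symmetries of (Σ, Ψ).

Take a root α ∉ Ψ. The roots in the integral span of Ψ and the orbit of α form an H-stable closed subsystem. By the choice of D, this subsystem is Σ. Hence

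**the image of any root outside Ψ generates B/K as an H-module.** (4)

If Σ is not simply laced, then B/K is cyclic, or is (q±1)⁴ in F₄(q), or is a 2-generated torus. In the second case it is spanned by one Weyl orbit of coroots. In the third, c(B) > e would force ℓ to be odd. The central element −1 of C would then invert A, so C and Γ would have no share and k = 2.

**Step 2: the contradiction.** We now have c(C) + c(Γ) ≥ 2 + η.

Suppose H₀ does not centralise A. Then c(Γ) = 0 and μ(C) ≥ 2. The only such C in the list is W(D₄), with μ = 2. Then L is soluble and non-cyclic, so k ≥ 2e + 1 > e + 2, a contradiction.

So H₀ centralises A, and c(C) is the share of C/C′. Now c(Γ) ≤ η except for E₆^± with |A| = 3, and for triality with |A| ∈ {3, 4}. This leaves three possibilities. In each, c(C) + c(Γ) ≤ 2 + η, so (1) requires c(B) > 0.

- C = 3 × SL₂(3) and |A| = 3. Then B is a torus inverted by −1 ∈ C, so c(B) = 0.
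- G involves triality, q is odd, |A| = 4 and r(C) ≥ 2. Then Ψ = 4A₁, or B has order (q²+1)²/4. In both cases |B/K| is not divisible by 4, so c(B) = 0.
- G₀ = E₆^±(q), |A| = 3, and 3 divides |C/C′|. If Ψ = ∅, then c(B) = 0 by (4), because every homomorphism ZΣ → Z₃ kills a root in any A₃ subsystem. Otherwise H has type A₂^±(q³) or ³D₄(q) × (q²±q+1). Then K is perfect and N/K is metacyclic, contrary to (S4).

**Step 3: r(H) ≤ 3.** We have inv(C) ≤ 2. For E₆^±, E₇ and triality we have inv(C) ≤ 1; note that triality acts non-trivially on C/C′ when C is 2² or 4∘D₈. In the other cases Γ is cyclic. So we may assume inv(B) > 0.

If p = 2, then q = 2 and K has factors SL₂(2) or Sp₄(2). Each of inv(B), inv(C) and r(Γ) is then at most 1.

If p is odd and Σ is simply laced, then (4) shows that inv(B) = 1 and that Ψ is the set of roots killed by a character of ZΣ. So Ψ belongs to an involution centraliser: it is A₁A₅, D₅, A₁D₆, A₇, E₆, A₁E₇, D₈ or 4A₁. Then inv(C) = 0, except for A₇ and E₆ in E₇. In those two cases N/K is metacyclic and H/N is cyclic.

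If p is odd and Σ is not simply laced, then inv(B), r(C) and r(Γ) are at most 1, with two possible exceptions. For (q±1)².D₁₂ we have inv(B) = 0, and for ²G₂(q) we have r(Γ) = 0.

This completes the proof of (b).

## 7. Characters in odd characteristic

Let H be a geometric subgroup of a classical group, with p odd. Every character kills O_p(H), K and W, where we put W = 1 if t ≤ 2. It also kills Ω(U_i) for a plane summand U_i, since this consists of commutators. We work modulo these subgroups. Thus H is the preimage of Γ in a small quotient of M. Determinants and multipliers are written additively.

### 7.1 Types of length at most 3

Modulo K, a linear or unitary isometry group has length at most 1, and a unitary similarity group has length at most 2. A projective similarity group has length at most 1, or 2 for an orthogonal space of even dimension. The group Φ has length at most 2 in case L and at most 1 otherwise, also over an extension field. Finally, Out(U) has length at most 2 if ε(U) = 1.

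Adding these lengths gives r(H) ≤ 3 for:

- non-parabolic C₁ in cases L⁻ and Sp;
- the C₂ types GL_{n/2}(q²).2 and O₁ ≀ S_n;
- C₃ with non-orthogonal constituent, and C₅;
- the types in C₄, C₇ and C₈ not matching rows 13–19 (for the parity condition in row 15, see §7.6).

### 7.2 Isometric summands: rows 6–9

Let B₀ be the subgroup of H₀ fixing every summand. Since H₀ induces Sym_t, we have H/B₀ ≅ Sym_t × Γ. So r(H) − r(Γ) − 1 is the dimension of the space of characters of B₀ that extend to H. If t ≥ 3, or in case Sp, then B₀ ≤ KW. This gives row 6.

Now let t = 2. Let s be the swap, and let s′ ∈ H₀ be s corrected by an isometry of one summand.

*Case L^±.* Here M/K = B ⋊ (⟨s⟩ × Φ), with B = Z_{q∓1}²/⟨(m, m)⟩, and B₀ is generated by (1, −1). For ψ ∈ Φ, the commutator of (a, b)ψ with s′ is an odd multiple of (a−b)(1, −1). So an extension requires Γ to be even.

Conversely, let Γ be even with r(Γ) ≥ 2. Then 4 divides q∓1, and

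(a, b)sⁱψ ↦ (a−b)/2 mod 2 (5)

is a character of H that is non-trivial on B₀. This gives row 7.

*Case O.* Here B₀ is the diagonal copy of R/⟨−1⟩. For (g, g′) ∈ H, the map g⁻¹g′ is an isometry. Its class in R is that of the commutator of (g, g′) with s′. So a character χ of B₀ that extends must kill all these classes.

Suppose ε₁ = 0 and τ(Γ) = 0. The classes in question form the projection Γ_R of Γ ≤ R × ⟨φ⟩ to R. Hence

r(H) ≤ r(Γ) + 3 − dim⟨Γ_R, ρ₀ᵐ⟩.

The right side is at most 4, with equality exactly under the conditions of row 8. Under those conditions f is even, so 2 is a square and s′ = s(ρ₀ᵐ, 1). Then (x, y)sⁱφʲ ↦ χ(x) extends every admissible χ.

Otherwise m is even, and ε₁ = 1 or τ(Γ) ≠ 0. Then (z, z) is −1 or a commutator, so χ = det is the only candidate. Diagonal pairs (g, g) map into ⟨z, δ, φ⟩. Thus χ kills the required classes exactly when Γ ≤ ⟨z, δ, φ⟩.

Assume this. If ε₁ = 0, or if the image of Γ in Φ has odd order, then χ extends to the group induced in Out(U₁), and hence to H. Otherwise take (g, g′) inducing a field automorphism of order 2. Its square lies in B₀ and has χ ≠ 0, because g² = φ^f = ρ₁ in Out(U₁). So χ does not extend. This gives row 9.

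### 7.3 Non-isometric summands: rows 4 and 5

For GL_m ⊕ GL_{n−m}, the group H₀/K is cyclic. So r(H) ≥ 4 requires r(Γ) = 3, and n is even. If m is even, the determinant on U₁ modulo squares supplies a further character. If m is odd, Z_{q−1}²/⟨(m, n−m)⟩ has cyclic 2-part, so M/K has length at most 3.

Now let V = U₁ ⊥ U₂ be orthogonal, including the type O_{n/2}(q)². If dim U₁ = 1, then M/K = ⟨R, φ⟩ has length at most 3. Otherwise H₀ is the image of the diagonal of R × R.

If τ(Γ) = 0, then H lies in the abelian group generated by R × R and φ, with relations −1 = 1 and φ^f = (ρ₁^{ε₁}, ρ₁^{ε₂}). If some ε_i = 1, these relations are independent modulo squares, so the 2-rank is 3. If ε₁ = ε₂ = 0, then H₀ is a direct factor of rank 1 + [ab even].

If τ(Γ) ≠ 0, then (z, z) is a commutator, so r(H) ≤ r(Γ) + 1. We may assume r(Γ) = 3. Then a and b are even and ε₁ = ε₂. If both are 0, the map to Out(U₁) = D₈ × Z_f supplies a further character. If both are 1, the image of this map has r ≤ 2 and its kernel has inv ≤ 1.

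### 7.4 Parabolic subgroups: rows 1–3

By (3) we may assume r(Γ) = 3. We must decide whether H has a character that is non-trivial on H₀.

For P_{m,n−m}, the determinant on the middle factor, modulo squares, is one.

For P_{n/2} in case L, H lies in B ⋊ ⟨φ, γs⟩, with B as in §7.2. If Γ is even, use (5). Conversely, suppose a character is non-trivial on (1, −1). Since r(Γ) = 3, H contains elements (a, b)γs. The square of each is (a−b)(1, −1), so a + b is even. Thus Γ ∩ ⟨δ, γ⟩ is even and contains some δ^{2u}γ.

If δⁱφʲ ∈ Γ, its commutator with δ^{2u}γ is a square in the even-order group Γ ∩ ⟨δ⟩, again because r(Γ) = 3. So δ^{i+u(pʲ−1)} ∈ Γ and i is even. Hence Γ is even.

In case O, let H fix a totally singular m-space V₁. If m = n/2, the length is at most 3, counting determinant, multiplier and Φ. Otherwise the only candidate χ is the determinant on V₁ modulo squares. It is defined on all of H if m is even or τ(Γ) = 0.

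If m is odd and τ(Γ) ≠ 0, then r(Γ) = 3 forces Γ to contain a linear involution with τ ≠ 0. Lift it to a similarity g ∈ H of multiplier ω. Then g²/ω ∈ Ω(V) has non-square determinant on V₁, so χ does not extend.

### 7.5 Rows 10–12

For GL_m.2 with n = 2m, determinant and multiplier give M/K = B ⋊ ⟨s, φ⟩, where B = Z_{q−1}²/⟨(m, 2)⟩. If m is odd, the length is at most 3. If m is even, then B = ⟨(1, 0)⟩ × ⟨w⟩ with w = (m/2, 1) of order 2, and s ∈ H₀ inverts B.

Thus r(H) ≤ 4. Equality requires that H contain all involutions of B, that its image in Φ have even order, and that H′ ≤ 2(H ∩ B). Taking the commutator of uφʲ ∈ H with s then gives u ∈ H. So equality holds exactly when w ∈ H and H = (H ∩ B)⟨s, φʲ⟩ with φʲ of even order. The image of w is δ in case Sp and δz^{m/2} in case O. This gives rows 10 and 11.

Let U be an orthogonal constituent in C₃. For an extension of odd degree, M/K embeds in Out(U), which has length at most 3. For degree 2, M/K is the direct product of ⟨R, φ⟩/⟨−1⟩ and the group of order 2 generated by the scalar √ω. This has 2-rank at most 3 unless U has plus type, when it is 2³ × Z_{2f}.

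In that case r(H) = 4 exactly when H contains all involutions. These generate the F_q-linear part of M/K, which consists of proper similarities and maps onto ⟨z, δ⟩. This gives row 12.

### 7.6 Rows 13–19

Counting reflections shows that ρ_i ⊗ 1 has class z^{ε(U′)} on U ⊗ U′ whenever dim U′ is even. In particular, if dim U is even, a transposition of factors of U^{⊗t} lies in Ω when t ≥ 4, or when t = 3 and ε(U) = 0.

*Row 13.* Here M/K = 2 × D₈ × Z_f and H₀/K ≅ D₈. So r(H) ≤ r(Γ) + 2. If r(Γ) = 2, then H/K = 2 × D₈ × ⟨φʲ⟩ has r = 4.

*Row 14.* Here M/K = ⟨z ⊗ 1⟩ × Out(U₂). The first factor lies in G₀, and the second maps isomorphically to Out(V). So H/K ≅ 2 × Γ.

*Row 15.* The abelian group M/W is generated by ρ₁, δ₁, a transposition s, and φ, with φ^f = ρ₁^{tε₁}. If tε₁ is odd, its 2-rank is 3. Otherwise H₀/W = ⟨ρ₁, s⟩ ≅ 2² is a direct factor.

*Row 17.* Factoring out the sum-zero part of the base Z_{(m,q∓1)}ᵗ, and Alt_t, leaves Q × ⟨s⟩. The transposition s has determinant (−1)^{m^{t−1}(m−1)/2}. So s ∈ G₀, except possibly when t = 2, m ≡ 2 (mod 4) and 8 ∤ q∓1. In that case M/K has length at most 3, and also v ≤ 3.

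Otherwise H has quotient Γ̂ × 2. For t ≥ 3 all characters factor through it. For t = 2, the commutator argument of §7.2 shows that a further character requires Γ̂ to be even. Then (a, b) ↦ a mod 2 supplies one.

*Rows 16, 18 and 19.* Here M/K = Q, so r(H) = r(Γ̂). In the linear rows π is given by determinants. In row 19 the values on reflections were found above, and the others are as follows.

- The swap negates Λ²U₁, which has an orthogonal basis of a−1 vectors of norm 2ω^{ε₁} and (a−1)(a−2)/2 of norm 2.
- Decompose V into n/4 tensor products of planes. Each is isometric to M₂(F_q), with δ₁ and δ₂ acting by left and right multiplication by matrices of determinant ω. So δ₁δ₂⁻¹ has spinor norm ω^{n/4}.
- The map φ ⊗ φ is the standard φ, except on an even number of coordinates where it is conjugated by a similarity. This does not change its class.

This proves (c).

### 7.7 The bound

In rows 1–15, v ≤ 5 because r(Γ) ≤ 3. Row 17 is the same with Γ̂ in place of Γ. In rows 16 and 18, Q has length at most 4.

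In row 19, Q has length at most 5 if some ε_i = 1. Otherwise Q ≤ (D₈ ≀ 2) × Z_f, and 2-subgroups of Sym₈ are 4-generated. So r(H) ≤ 5 always, and (b) gives d(H) ≤ 5.

Finally, take row 5 with distinct even a and b, n ≥ 14, f even and Γ = R × ⟨φ⟩. These subgroups are maximal by [KL], and they have d(H) = 5. ∎
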